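\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Ass}{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{o_{\mathbb P}(1)}
\newcommand{\dd}{\mathrm d}
\newcommand{\HS}{\mathrm{HS}}

\title{Strong asymptotic freeness of uniform regular weighted graphs: the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

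\begin{document}
\maketitle

\begin{center}
\begin{minipage}{14cm}
\begin{center}{\sc abstract:}\end{center}
Consider independent uniform $d_N$-regular graphs on $N$ vertices, with i.i.d.\ edge weights of finite variance, and compress their standardized adjacency matrices to the orthogonal complement of the constant vector. We give a necessary and sufficient condition for these matrices, together with any strongly convergent deterministic family, to converge strongly to a semicircular system free from that family. For unweighted graphs the condition is
$$\min(d_N,N-d_N)/\log N\longrightarrow\infty .$$
Without deterministic matrices, unweighted graphs converge strongly as soon as $\min(d_N,N-d_N)\to\infty$. Ordinary asymptotic freeness from deterministic matrices also holds in this larger range, which removes the restriction near $d_N=N/2$ in a theorem of Male and P\'ech\'e. The proof reveals the edges one at a time and follows a matrix martingale solving $\dd U=U\,\dd X\,U$.
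\end{minipage}
\end{center}

\section{Introduction and statement of results}

This article studies polynomials in the adjacency matrices of independent random regular graphs and in deterministic matrices. Free probability predicts the limit of the normalized trace of such a polynomial, and also the limit of its operator norm. We determine for which degrees and weights the second prediction is correct. All objects depend on the number $N$ of vertices, which tends to infinity along integers for which the graphs exist. We write $[N]=\{1,\ldots,N\}$ and $\tr=\frac1N\Tr$.

The model consists of a fixed number $n$ of weighted graphs $G_N^{(1)},\ldots,G_N^{(n)}$.

\begin{Ass}\label{Ass}
\begin{enumerate}
\item $G_N^{(k)}$ is uniform among the simple $d_N^{(k)}$-regular graphs on $[N]$.
\item Its edges carry i.i.d.\ real weights $\xi^{(k)}_e$. Their law does not depend on $N$ and has a finite, nonzero second moment.
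\item All the graphs and weights are independent.
\end{enumerate}
\end{Ass}

We omit $k$ and $N$ when a single graph is concerned. Let $A$ be its $0$--$1$ adjacency matrix and $\xi\circ A$ its weighted adjacency matrix, where $\circ$ is the entrywise product. Let $\one$ be the all-ones vector and $J=\one\one^*-I$. With $m_1=\E\xi$, $m_2=\E\xi^2$ and $\alpha=d/(N-1)$, the standardized matrix is
\begin{equation}\label{eq:M}
M=\frac{\xi\circ A-m_1\alpha J}{\sigma},\qquad \sigma^2=d\,(m_2-m_1^2\alpha).
\end{equation}
We exclude the trivial case $\sigma=0$. The quantity $\sigma^2$ is of order $d$ if the weights are not constant, and of order $\min(d,N-1-d)$ if they are.

The empirical spectral distribution of an unweighted graph converges to the semicircular law when $\sigma\to\infty$ \cite{TVW}; see \cite{BKY} for a local law. Male and P\'ech\'e \cite{MP} proved that the matrices $\mathbf M_N=(M_N^{(1)},\ldots,M_N^{(n)})$ are asymptotically free, in expectation, from each other and from deterministic matrices. They assume that the weights have all moments and that $d$, $N-d$ and $|N/2-d-\eta\sqrt d|$ tend to infinity for some $\eta>0$. Our first result removes the last condition.

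Throughout, limits are taken in a unital $C^*$-algebra with a faithful tracial state $\tau$. Given a finite family $\mathbf y$ in such an algebra, $\mathbf s=(s_1,\ldots,s_n)$ denotes free standard semicircular variables, free from $\mathbf y$, in the reduced free product.

\begin{Th}[Asymptotic freeness]\label{Th:weak}
Assume that the weights have all moments and that $\sigma_N^{(k)}\to\infty$ for each $k$. Let $\mathbf Y_N$ be deterministic $N\times N$ matrices, uniformly bounded in norm, which converge in $^*$-distribution to $\mathbf y$. Then for every $^*$-polynomial $P$,
$$\E\,\big|\tr P(\mathbf M_N,\mathbf Y_N)-\tau\big(P(\mathbf s,\mathbf y)\big)\big|\longrightarrow0 .$$
\end{Th}

Such a statement does not exclude $o(N)$ outlying eigenvalues. To exclude them one must first remove the constant vector. Indeed, for two unweighted graphs $(M^{(1)})^2+(M^{(2)})^2$ annihilates $\one$, while $s_1^2+s_2^2$ is invertible. Let $\Pi$ be the orthogonal projection onto $\one^\perp$, and regard
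$$\widetilde M=\Pi M\Pi$$
as an operator on $\one^\perp$. When we speak of the entries of an operator on $\one^\perp$, we extend it by zero on $\one$.

\begin{Def}[Strong convergence]
A finite family $\mathbf X_N$ of random operators on $\one^\perp$ converges strongly to $\mathbf x$ if, for every $^*$-polynomial $P$,
$$\tr P(\mathbf X_N)\to\tau(P(\mathbf x))\quad\text{and}\quad\|P(\mathbf X_N)\|\to\|P(\mathbf x)\|\qquad\text{in probability.}$$
\end{Def}

Strong convergence was proved for GUE matrices by Haagerup and Thorbj\o rnsen \cite{HT} and for Wigner matrices by Anderson \cite{And}. Deterministic matrices were added by Male \cite{Male} and by Belinschi and Capitaine \cite{BelCap}. The results of \cite{BBvH,BvH} cover sparse matrices with independent centered entries, when the degree exceeds a sufficiently high power of $\log N$. They rely on independence, which the edges of a uniform regular graph do not have.

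For unweighted graphs of fixed degree, strong convergence follows by contiguity from the theorem of Bordenave and Collins \cite{BC} on random permutations; see also \cite{CGTV}, and \cite{Bowen} for a block model. For uniform graphs of growing degree, the sharp norm estimates that we know of concern a single matrix. The convergence $\|\widetilde M\|\to2$, conjectured by Vu as an analogue of Friedman's theorem \cite{Fri}, is the subject of \cite{BHKY,Sarid,He}.

The main theorem characterizes strong asymptotic freeness from deterministic matrices, for all degrees and all weights allowed by Assumption \ref{Ass}. Put $D_N=\diag(1/N,2/N,\ldots,1)$. By interlacing, $\Pi D_N\Pi$ converges strongly to a variable with the uniform law on $[0,1]$.

\begin{Th}[Strong asymptotic freeness]\label{Th:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] Whenever deterministic operators $\mathbf Y_N$ on $\one^\perp$ converge strongly to $\mathbf y$, the family $(\widetilde{\mathbf M}_N,\mathbf Y_N)$ converges strongly to $(\mathbf s,\mathbf y)$.
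\item[(ii)] This holds for the single operator $\mathbf Y_N=\Pi D_N\Pi$.
\item[(iii)] For each of the $n$ graphs,
\begin{equation}\label{eq:cond}
\frac{\sigma^2}{\log N}\longrightarrow\infty\qquad\text{and}\qquad\max_{i}\sum_{j}M(i,j)^2\longrightarrow1\ \text{ in probability.}
\end{equation}
\end{enumerate}
\end{Th}

For bounded or sub-Gaussian weights, the second condition in \eqref{eq:cond} follows from the first by Bernstein's inequality. In particular, for unweighted graphs (i) holds if and only if $\min(d,N-d)/\log N\to\infty$. For weights with all moments, Markov's inequality gives \eqref{eq:cond} when $\sigma^2\ge N^{\eps}$.

Below the threshold, the obstruction comes from vertices whose neighbors give a biased sample of the diagonal of $D_N$. It disappears when the diagonals are nearly constant. Call $\mathbf Y_N$ \emph{flat} if, for each $^*$-polynomial $P$ and each $\eps>0$, only $O(\sqrt N)$ indices $j$ satisfy $|P(\mathbf Y_N)(j,j)-\tr P(\mathbf Y_N)|>\eps$. The empty family is flat, and so are circulant matrices restricted to $\one^\perp$.

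\begin{Th}[Slowly growing degrees]\label{Th:flat}
Assume that, for each graph, $|\xi|$ is constant and $\sigma\to\infty$. Let $\mathbf Y_N$ be deterministic, flat and strongly convergent to $\mathbf y$. Then $(\widetilde{\mathbf M}_N,\mathbf Y_N)$ converges strongly to $(\mathbf s,\mathbf y)$.
\end{Th}

Together with \cite{BC}, this allows any mixture of fixed and growing degrees.

\begin{Cor}[All degrees]\label{Cor}
Assume that the graphs are unweighted and that, for each of them, $\min(d,N-1-d)$ either tends to infinity or is a constant at least $3$. Then $\widetilde{\mathbf M}_N$ converges strongly to a free family. Its members are semicircular in the first case and have a standardized Kesten--McKay law in the second.
\end{Cor}

The next section states the three propositions on which the proofs rest.

\section{Main arguments: a martingale of inverse matrices}\label{Sec:main}

The letters $c,C$ denote positive constants independent of $N$. An event holds w.h.p.\ if its probability tends to one, and $\op$ denotes a number or a matrix whose norm tends to zero in probability. We write $j\sim i$ for adjacency, $E_{ij}$ for the matrix units and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm.

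When the weights are constant, passing to the complementary graph changes $M$ into $-M$, which does not affect our statements. In that case we assume $d\le(N-1)/2$. Thus in all cases
\begin{equation}\label{eq:sigma}
cd\le\sigma^2\le m_2d .
\end{equation}

We use two known estimates. The first combines \cite[Theorem 1.1]{CGJ} and \cite[Theorem A]{TY}, applied to the graph or to its complement: for every $p$, all large $N$ and all $d$,
\begin{equation}\label{eq:gap}
\Pb\Big(\|\Pi A\Pi\|>C_p\sqrt{d(1-\alpha)}+1\Big)\le N^{-p}.
\end{equation}
The second is Freedman's inequality \cite{Fre}; see \cite[Appendix B]{SW} for continuous time. If a real martingale $Z$ starts at $0$, has jumps bounded by $\kappa$ and predictable quadratic variation at most $v$, then
\begin{equation}\label{eq:Freedman}
\Pb\Big(\sup_t|Z_t|\ge x\Big)\le2\min\Big\{\Big(\frac{ev}{\kappa x}\Big)^{x/\kappa},\ \exp\Big(-\frac{x^2}{2v+\kappa x}\Big)\Big\}.
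\end{equation}
The same bound, multiplied by $N$, holds for the norm of a sum of independent centered Hermitian $N\times N$ matrices $Z_e$ with $\|Z_e\|\le\kappa$ and $\|\sum\E Z_e^2\|\le v$ \cite[Theorem 6.1]{Tropp}.

\paragraph{Edge processes.}
Fix $h\ge1$. For $F\in\mathrm M_h(\mathbb C)\otimes\mathrm M_N(\mathbb C)$, denote its $h\times h$ blocks by $F(i,j)$ and put $\phi_N(F)=\frac1N\sum_jF(j,j)$. We also write $\Pi$ for the projection onto $\mathcal H=\mathbb C^h\otimes\one^\perp$. Inverses of operators on $\mathcal H$ are taken on $\mathcal H$.

An \emph{edge process} is an adapted marked point process on an interval $[0,T]$. At each of its jump times $t$ it produces a pair $e_t=\{i,j\}$ of distinct vertices and a Hermitian matrix $b_t\in\mathrm M_h(\mathbb C)$. We require that each pair be produced at most $n$ times, and that the compensator have the form $\nu_t(e,\dd b)\,\dd t$, where the mass of $\nu_t$ is bounded for each fixed $N$. Put $\Theta(\{i,j\},b)=b\otimes(E_{ij}+E_{ji})$ and
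$$\bar\Theta_t=\sum_e\int\Theta(e,b)\,\nu_t(e,\dd b),\qquad v_t(i,j)=\int\|b\|^2\,\nu_t(\{i,j\},\dd b).$$
With sums over $u$ running over jump times, define a martingale $X$ and random linear maps $\mathcal S_t$ by
$$X_t=\sum_{u\le t}\Theta(e_u,b_u)-\int_0^t\bar\Theta_u\,\dd u,\qquad
\mathcal S_t(F)=\sum_{i,j}\ \sum_{u\le t:\,e_u=\{i,j\}}b_uF(j,j)b_u\otimes E_{ii}.$$

\begin{Prop}\label{Prop:flow}
Let $C_0$ be a constant and $\beta\in\mathrm M_h(\mathbb C)$ a fixed positive definite matrix. Let $U_0$ be a deterministic invertible Hermitian operator on $\mathcal H$ with $\|U_0\|\le C_0$, and put $V_0=U_0(\beta\otimes I)U_0$. Consider an edge process with $T=o(\log N)$, with $\|b_t\|\le\delta$ for a deterministic $\delta\to0$, and with $\sum_jv_t(i,j)\le C_0$ for all $i$ and $t$. Assume that w.h.p.
\begin{equation}\label{eq:hyp}
\sup_{t\le T}\max_{i,j}v_t(i,j)\le N^{-9/10},\qquad\max_i\sum_{t\le T:\,i\in e_t}\|b_t\|^2\le C_0,\qquad\beta\otimes I-\mathcal S_T(V_0)\ge\tfrac12 .
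\end{equation}
Then w.h.p.\ there is an invertible Hermitian operator $U$ on $\mathcal H$, with as many negative eigenvalues as $U_0$, such that
$$U^{-1}=U_0^{-1}-\Pi X_T\Pi+\Pi\,\mathcal S_T(U_0)\,\Pi+\op,\qquad\max_{i,j}\|U(i,j)-U_0(i,j)\|=\op.$$
\end{Prop}

This is proved in Section \ref{Sec:flow}. The argument is a variant of the method of characteristics \cite{Pastur,vSW}. Henheik and Knowles \cite{HK} recently developed that method for a jump process, to obtain local laws for Erd\H os--R\'enyi graphs of degree $\gg(\log N)^2$. Here the spectral parameter is real, and we define the flow so that $U$ and its derivative in the initial condition are exact martingales. The expression for $U^{-1}$ is a second order form of the Ihara--Bass matrices used in \cite{BBK,BC}.

\paragraph{Revealing the graphs.}
Suppose that each graph satisfies
\begin{equation}\label{eq:small}
\sigma\to\infty\qquad\text{and}\qquad d^{-1/2}\max_{e\in G}|\xi_e|=\op.
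\end{equation}
Choose $\delta\to0$ so slowly that $\delta\ge(\log N)^{-1/2}$ and that, for each graph, $\delta\sqrt d\to\infty$ and w.h.p.\ $\max_{e\in G}|\xi_e|\le\delta\sqrt d$. Set
$$T=\sqrt\delta\,\log N,\qquad\hat\xi_e=\xi_e\,\ind_{|\xi_e|\le\delta\sqrt d},\qquad\hat m=\E\hat\xi_e,\qquad\bar d=N-1-d .$$
Give each edge $e$ of each graph an independent exponential time $t_e$ of mean one, and put
$$w(t)=\frac{\bar d}{\bar d+de^{-t}},\qquad\theta_e=\frac{\hat\xi_e-\hat m+\hat m\,w(t_e)}{\sigma}.$$
Then $|\theta_e|\le C\delta$. The factor $w$ matters only for dense graphs. It cancels the drift caused by the fact that an edge cannot be revealed twice.

Fix Hermitian matrices $a_1,\ldots,a_n\in\mathrm M_h(\mathbb C)$ and put $\eta(x)=\sum_ka_kxa_k$. At time $t_e\le T$, reveal the edge $e$ of $G^{(k)}$ together with $k$ and its weight, and produce the mark $(e,\theta_ea_k)$. Let $\mathcal F_t$ be the information revealed up to time $t$. Exposure of a regular graph in random order, combined with switchings, is used for instance in \cite{DFRS}. We need to control the resulting compensator in operator norm.

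\begin{Prop}\label{Prop:graph}
Under \eqref{eq:small} this is an edge process. It satisfies $\sum_jv_t(i,j)\le C$, the first bound in \eqref{eq:hyp} holds w.h.p., and
$$\Pi X_T\Pi=\sum_ka_k\otimes\widetilde M^{(k)}+\op.$$
\end{Prop}

The proof is in Section \ref{Sec:graph}. No rate of growth of the degree is required so far. The threshold $\log N$ enters only through $\mathcal S_T$. Call a sequence $F$ of block matrices flat if, for each $\eps>0$, only $O(\sqrt N)$ indices satisfy $\|F(j,j)-\phi_N(F)\|>\eps$.

\begin{Prop}\label{Prop:var}
Assume $\sigma\to\infty$ for each graph. Let $F$ be deterministic with $\|F\|\le C$, and put $\mathcal D=\mathcal S_T(F)-\eta(\phi_N(F))\otimes I$. In each of the following cases \eqref{eq:small} holds, and the second bound in \eqref{eq:hyp} holds w.h.p.\ for a suitable $C_0$.
\begin{enumerate}
\item[(a)] If the weights are bounded, then $N^{-1}\|\mathcal D\|_{\HS}^2=\op$.
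\item[(b)] If each graph satisfies \eqref{eq:cond}, then $\|\mathcal D\|=\op$.
\item[(c)] If $|\xi|$ is constant for each graph and $F$ is flat, then $\|\mathcal D\|=\op$.
\end{enumerate}
\end{Prop}

This is proved in Section \ref{Sec:var}. Section \ref{Sec:conv} derives the convergence statements from the three propositions, and Section \ref{Sec:nec} proves that \eqref{eq:cond} is necessary. The corollary can be deduced at once.

\begin{proof}[Proof of Corollary \ref{Cor}, assuming Theorem \ref{Th:flat}]
Let $\mathbf Y_N$ consist of the operators $\widetilde M^{(k)}$ of fixed degree. For fixed $d\ge3$, the uniform graph is contiguous to the union of $d/2$ uniform permutations ($d$ even) or of $d$ uniform perfect matchings ($d$ odd), conditioned to be simple. The conditioning event has probability bounded below \cite{GJKW,Wor}. Contiguity passes to finite products.

Independent permutations and matchings, restricted to $\one^\perp$, converge strongly to the generators of a free product of copies of $\mathbb Z$ and $\mathbb Z_2$ \cite{BC}. Hence $\mathbf Y_N$ converges strongly to a free family $\mathbf y$ of standardized Kesten--McKay variables. In the union of these permutations and matchings, the expected number of vertices whose ball of radius $p$ contains a cycle is $O(1)$. At any other vertex $j$ we have $P(\mathbf Y_N)(j,j)=\tau(P(\mathbf y))+O(1/N)$ for $\deg P\le p$.

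So every subsequence has a further subsequence along which $\mathbf Y_N$ is almost surely flat and strongly convergent. Apply Theorem \ref{Th:flat} to the other graphs, conditionally on $\mathbf Y_N$.
\end{proof}

\section{Proof of Proposition \ref{Prop:flow}}\label{Sec:flow}

\noindent{\it Step 1: The equations.}
Increasing $\delta$, we may assume $\delta\ge1/\log N$. Starting from $(U_0,V_0)$, solve
\begin{equation}\label{eq:SDE}
\dd U_t=U_{t-}\,\dd X_t\,U_{t-},\qquad\dd V_t=V_{t-}\,\dd X_t\,U_{t-}+U_{t-}\,\dd X_t\,V_{t-}.
\end{equation}
These are ordinary differential equations between finitely many jumps. The solutions are Hermitian operators on $\mathcal H$, defined up to a possible explosion time.

Fix a small $\eps>0$; the constants $C$ below do not depend on it. Let $\zeta$ be the first time $t\le T$ at which one of
\begin{gather}
\max_{i,j}\big(\|U_t(i,j)-U_0(i,j)\|+\|V_t(i,j)-V_0(i,j)\|\big)<\eps,\label{eq:stop1}\\
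\Tr U_t^4<N^{6/5}\label{eq:stop2}
\end{gather}
fails, or \eqref{eq:hyp} fails with $t$ in place of $T$. Put $\zeta=\infty$ if there is no such time. By \eqref{eq:stop1} there is no explosion up to $\zeta\wedge T$, and the stopped processes are bounded martingales.

Since $V_0\ge0$, the matrix $\mathcal S_t(V_0)$ increases with $t$. Thus \eqref{eq:hyp} at time $T$ implies \eqref{eq:hyp} at all earlier times. To prove that $\zeta=\infty$ w.h.p., it suffices to show that \eqref{eq:stop1} and \eqref{eq:stop2} hold w.h.p.\ at time $\zeta\wedge T$.

\medskip\noindent{\it Step 2: The inverse of $U_t$.}
Consider a jump before $\zeta$, with mark $(\{i,j\},b)$ and matrix $\Theta=\Theta(\{i,j\},b)$. Let $U,V$ be the values just before the jump and $U',V'$ the values after it. Put $Q=1\otimes(E_{ii}+E_{jj})$. We have $\Theta=Q\Theta Q$ and $\|QUQ\|+\|QVQ\|\le C$. Hence, for $N$ large, $1+xU\Theta$ is invertible for all $x\in[0,1]$, and
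$$\Delta:=\Theta(1+U\Theta)^{-1}=\Theta-\Theta U\Theta+O(\|b\|^3),\qquad\Delta=\Delta^*=Q\Delta Q.$$
Suppose that $U$ is invertible on $\mathcal H$. Then so are the Hermitian operators $U+xU\Theta U=(1+xU\Theta)U$. Therefore $U'=U+U\Theta U$ has as many negative eigenvalues as $U$. Direct multiplication gives
$$(U')^{-1}=U^{-1}-\Pi\Delta\Pi .$$
Differentiate this identity with respect to $U$ in the direction $V$. The derivative of $U'$ is $V'$ and that of $\Delta$ is $-\Delta V\Delta$, so
$$(U')^{-1}V'(U')^{-1}=U^{-1}VU^{-1}-\Pi\Delta V\Delta\Pi .$$
Between jumps, \eqref{eq:SDE} gives $\frac{\dd}{\dd t}U_t^{-1}=\Pi\bar\Theta_t\Pi$ and $\frac{\dd}{\dd t}(U_t^{-1}V_tU_t^{-1})=0$. In particular $U_t^{-1}$ remains finite.

We conclude that, for $t\le T$ with $t<\zeta$, the operator $U_t$ is invertible, has as many negative eigenvalues as $U_0$, and satisfies
\begin{align}
U_t^{-1}&=U_0^{-1}-\Pi X_t\Pi+\Pi\sum_{u\le t}(\Theta_u-\Delta_u)\Pi,\label{eq:inv}\\
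U_t^{-1}V_tU_t^{-1}&=\Pi\Big(\beta\otimes I-\sum_{u\le t}\Delta_uV_{u-}\Delta_u\Big)\Pi.\label{eq:tan}
\end{align}

\medskip\noindent{\it Step 3: Bounds before $\zeta$.}
If $W_u=Q_uW_uQ_u$ is Hermitian, then $\pm W_u\le\|W_u\|Q_u$. Hence
\begin{equation}\label{eq:schur}
\Big\|\sum_uW_u\Big\|\le\max_i\sum_{u:\,i\in e_u}\|W_u\|.
\end{equation}
By \eqref{eq:stop1}, the matrix $\Theta-\Delta$ of a jump differs from $bU_0(j,j)b\otimes E_{ii}+bU_0(i,i)b\otimes E_{jj}$ by at most
$$C\|b\|^2\big(\delta+\eps+\|U_0(i,j)\|\big)$$
in norm. We have $\sum_j\|U_0(i,j)\|^2\le hC_0^2$, and each pair occurs at most $n$ times. The Cauchy--Schwarz inequality and \eqref{eq:hyp} therefore give, for each $i$,
$$\sum_j\sum_{u\le t:\,e_u=\{i,j\}}\|b_u\|^2\,\|U_0(i,j)\|\le\delta\,C_0^{1/2}(nhC_0^2)^{1/2}.$$
The same estimates apply to $\Delta V\Delta=\Theta V\Theta+O(\|b\|^3)$, with $V_0$ in place of $U_0$. By \eqref{eq:schur},
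\begin{equation}\label{eq:approx}
\Big\|\sum_{u\le t}(\Theta_u-\Delta_u)-\mathcal S_t(U_0)\Big\|+\Big\|\sum_{u\le t}\Delta_uV_{u-}\Delta_u-\mathcal S_t(V_0)\Big\|\le C(\eps+\delta).
\end{equation}
For $\eps$ small and $N$ large, \eqref{eq:tan}, \eqref{eq:approx} and \eqref{eq:hyp} yield
$$\tfrac14U_t^2\le V_t\le CU_t^2 .$$
The left inequality bounds the diagonal blocks of $U_t^2$ by those of $V_t$. The right one and \eqref{eq:stop2} give $\|V_t\|\le CN^{3/5}$, and so $V_t^2\le CN^{3/5}V_t$. Thus, before $\zeta$ and for every vertex $x$,
\begin{equation}\label{eq:rows}
\sum_i\|U_t(x,i)\|^2\le C,\qquad\sum_i\|V_t(x,i)\|^2\le CN^{3/5}.
\end{equation}

\medskip\noindent{\it Step 4: The entries.}
A mark $(\{i,j\},b)$ changes $U(x,y)$ by
$$U(x,i)\,b\,U(j,y)+U(x,j)\,b\,U(i,y).$$
It changes $V(x,y)$ by four similar terms, each with one factor $U$ and one factor $V$. So the real and imaginary parts of the scalar entries of the stopped processes are martingales with jumps at most $C\delta$. By \eqref{eq:hyp} and \eqref{eq:rows}, their predictable quadratic variations are at most $CTN^{-9/10}N^{3/5}\le N^{-1/4}$.

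By \eqref{eq:Freedman} and a union bound, the probability that \eqref{eq:stop1} fails at time $\zeta\wedge T$ is at most
$$CN^2\Big(\frac{CN^{-1/4}}{\eps\delta}\Big)^{c\eps/\delta}.$$
This tends to zero, because $1/\log N\le\delta\to0$.

\medskip\noindent{\it Step 5: The trace.}
When $U$ jumps to $U+U\Theta U$, the increment of $\Tr U^4$ minus its linear part in $\Theta$ equals
$$4\Tr(\Theta U^2\Theta U^4)+2\Tr\big((\Theta U^3)^2\big)+4\Tr\big(\Theta U^3(\Theta U^2)^2\big)+\Tr\big((\Theta U^2)^4\big).$$
Put $\mu_p=\|QU^pQ\|$. Then $\mu_3^2\le\mu_2\mu_4$ and $\mu_2^2\le\mu_4$, and $\mu_2\le C$ by \eqref{eq:rows}. As $Q$ has rank $2h$, the displayed quantity is at most $C\|b\|^2\mu_4\le C\|b\|^2\Tr(QU^4)$.

The linear part is cancelled by the compensator in \eqref{eq:SDE}. Hence, before $\zeta$, the drift of $\Tr U_t^4$ is at most
$$C\sum_i\Tr\big(U_t^4(i,i)\big)\sum_jv_t(i,j)\le C\Tr U_t^4 .$$
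So $e^{-C(t\wedge\zeta)}\Tr U_{t\wedge\zeta}^4$ is a supermartingale, and $\E\Tr U^4_{T\wedge\zeta}\le CNe^{CT}=N^{1+o(1)}$. By Markov's inequality, \eqref{eq:stop2} holds w.h.p.\ at time $\zeta\wedge T$.

We have shown that $\zeta=\infty$ w.h.p. Take $U=U_T$, which does not depend on $\eps$. Since $\eps$ is arbitrarily small, \eqref{eq:stop1}, \eqref{eq:inv} and \eqref{eq:approx} prove the proposition.\qed

\section{Proof of Proposition \ref{Prop:graph}}\label{Sec:graph}

By independence it is enough to treat one graph. Let $H_t$ be the $0$--$1$ adjacency matrix of the edges revealed by time $t$, and put
$$R_t=A-H_t,\qquad r_t=R_t\one,\qquad S_t=\one^*r_t,\qquad\rho_t=r_t-de^{-t}\one .$$
As the graph is regular, $r_t$, $S_t$ and $\rho_t$ are $\mathcal F_t$-measurable. Write $\E_t=\E[\,\cdot\mid\mathcal F_t]$.

The likelihood of the observed history is the same for all $d$-regular graphs containing $H_t$. So, given $\mathcal F_t$, the graph is uniform among them. A pair $\{i,j\}$ is therefore revealed at rate $\Lambda_{t-}(i,j)$, where $\Lambda_t=\E_tR_t$, and its weight is independent of the past. This shows that we have an edge process. By \eqref{eq:sigma}, the graph contributes at most $C\Lambda_{t-}(i,j)/d$ to $v_t(i,j)$. The row sums of $\Lambda_t$ are at most $d$, whence $\sum_jv_t(i,j)\le C$.

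\medskip\noindent{\it Step 1: A switching identity.}
Fix $t\le T$, drop it from the notation, and put $\bar A=J-A$. For all $i,j,x,y$,
$$\E_t\big[R(i,j)\bar A(i,x)R(x,y)\bar A(y,j)\big]=\E_t\big[\bar A(i,j)R(i,x)\bar A(x,y)R(y,j)\big].$$
Indeed, both products vanish unless the four vertices are distinct. If they are distinct, replacing the edges $ij,xy$ by $ix,yj$ is a bijection between the two sets of regular graphs containing $H$ that are being counted. Summing over $x$ and $y$ gives
\begin{equation}\label{eq:switch}
\E_t\big[R\circ(\bar AR\bar A)-\bar A\circ(R\bar AR)\big]=0 .
\end{equation}
We have $(R\bar AR)(i,j)\le d^2$ and $(\bar AR\bar A)(i,j)\ge S-2d(d+1)\ge S-4d^2$. Since $\Lambda(i,j)\le1$, it follows that $S\Lambda(i,j)\le5d^2$.

The variable $S_T/2$ is binomial with parameters $Nd/2$ and $e^{-T}$. So w.h.p.\ $S_t\ge S_T\ge Nde^{-T}/2$ for all $t\le T$. On this event $v_t(i,j)\le Ce^T/N\le N^{-9/10}$.

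\medskip\noindent{\it Step 2: The compensator in operator norm.}
Put $\gamma=e^{-t}$, $q=\bar d/N$ and $B=\Pi(A+I)\Pi$, so that $\bar A=q\one\one^*-B$. Using $Br=B\rho$, we get
\begin{align*}
R\circ(\bar AR\bar A)&=q^2SR-q\big(R\diag(B\rho)+\diag(B\rho)R\big)+R\circ(BRB),\\
\bar A\circ(R\bar AR)&=q^2rr^*-q\diag(r)B\diag(r)-\bar A\circ(RBR).
\end{align*}
Let $\lambda=C\sqrt d\log N$. Given $A$, each edge belongs to $R$ independently with probability $\gamma$. By \eqref{eq:gap}, by \eqref{eq:Freedman}, and by its matrix version applied to $R-\gamma A$, with probability at least $1-N^{-10}$ we have
$$\|B\|\le\lambda,\qquad\|R\Pi\|\le\lambda,\qquad\|\rho\|_\infty\le\lambda,\qquad|S-N\gamma d|\le\sqrt N\lambda .$$
On this event,
\begin{align*}
|S-N\gamma d|\,\|\Pi R\Pi\|&\le\sqrt N\lambda^2,\\
\|\Pi R\diag(B\rho)\|\le\lambda\|B\rho\|_2&\le\sqrt N\lambda^3,\\
\|R\circ(BRB)\|+\|\bar A\circ(RBR)\|\le\|BRB\|_{\HS}+\|RBR\|_{\HS}&\le2\sqrt N\lambda^3,\\
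\|\diag(r)B\diag(r)-\gamma^2d^2\,\Pi A\Pi\|\le2d\lambda^2+d^2&\le3\sqrt N\lambda^3 .
\end{align*}
Off this event, all these matrices have norm at most $CN^4$. Compress \eqref{eq:switch} by $\Pi$ and use $\Pi r=\Pi\rho$. We obtain
$$q\gamma d\;\Pi\,\E_t\big[\bar dR+\gamma dA\big]\Pi=q^2\,\Pi\rho\rho^*\Pi+\mathcal E,\qquad\E\|\mathcal E\|\le C\sqrt N\lambda^3 .$$
By the definition of $w$, and since $\E_tA=H+\Lambda$,
$$w\Lambda+w'H=\frac{\bar d}{(\bar d+\gamma d)^2}\,\E_t\big[\bar dR+\gamma dA\big].$$
Multiply the preceding identity by $N/(\gamma d(\bar d+\gamma d)^2)$ and note that $\bar d+\gamma d\ge\gamma(N-1)$. This gives
\begin{equation}\label{eq:drift}
\E\,\Big\|\Pi\big(w(t)\Lambda_t+w'(t)H_t\big)\Pi-w(t)^2\frac{e^t}{Nd}\,\Pi\rho_t\rho_t^*\Pi\Big\|\le Ce^{3t}\sqrt{\frac dN}\,(\log N)^3 .
\end{equation}
The integral of the right side over $[0,T]$ is $o(\sqrt d)$.

\medskip\noindent{\it Step 3: The rank one terms.}
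The matrix $\frac1{Nd}\int_0^Te^t\rho_t\rho_t^*\,\dd t$ has the same norm as the operator on $L^2[0,T]$ with the Gram kernel
$$\mathcal K(t,u)=\frac{e^{(t+u)/2}}{Nd}\langle\rho_t,\rho_u\rangle .$$
Condition on $A$ and put $\chi_e(t)=\ind_{t_e>t}-e^{-t}$. Then $\langle\rho_t,\rho_u\rangle=\sum_{e,f}|e\cap f|\,\chi_e(t)\chi_f(u)$, where $e,f$ run over the edges. Hence
$$0\le\E\mathcal K(t,u)=e^{(t+u)/2}\big(e^{-\max(t,u)}-e^{-t-u}\big)\le e^{-|t-u|/2},$$
and the kernel $\E\mathcal K$ has norm at most $4$.

The sum over $(e,f)$ has at most $Nd^2$ nonzero terms. They are bounded, and terms indexed by different unordered pairs are uncorrelated. So $\Var\mathcal K(t,u)\le Ce^{t+u}/N$, and $\E\|\mathcal K-\E\mathcal K\|_{\HS}^2\le Ce^{2T}/N\to0$. Thus $\|\mathcal K\|\le5$ w.h.p. Since $0\le w\le1$ and $\sigma\to\infty$, \eqref{eq:drift} now gives
\begin{equation}\label{eq:drift2}
\frac1\sigma\int_0^T\Pi\big(w(t)\Lambda_t+w'(t)H_t\big)\Pi\,\dd t=\op.
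\end{equation}

\medskip\noindent{\it Step 4: The unrevealed edges.}
The graph contributes $a\otimes Z$ to $X_T$, where $a$ is its coefficient and
\begin{align*}
\sigma Z&=(\hat\xi-\hat m)\circ H_T+\hat m\int_0^Tw\,(\dd H_t-\Lambda_t\,\dd t)\\
&=(\hat\xi-\hat m)\circ H_T+\hat m\,w(T)H_T-\hat m\int_0^T(w\Lambda_t+w'H_t)\,\dd t .
\end{align*}
Now let $\gamma=e^{-T}$. W.h.p.\ no weight is truncated, and then \eqref{eq:drift2} and $\Pi J\Pi=-\Pi$ give
\begin{equation}\label{eq:rest}
\Pi(M-Z)\Pi=\frac1\sigma\Pi\Big[(\hat\xi-\hat m)\circ R_T+\hat m\,w(T)(R_T-\gamma A)\Big]\Pi+\frac{\hat m\gamma}{1-\alpha+\alpha\gamma}\,\frac{\Pi A\Pi}\sigma+\op.
\end{equation}
Here we used $1-w(T)(1-\gamma)=\gamma/(1-\alpha+\alpha\gamma)$. As $1-\alpha+\alpha\gamma\ge\max(1-\alpha,\gamma)$, the second term has norm at most $C(\sqrt\gamma+1/\sigma)$ w.h.p., by \eqref{eq:gap}.

Given $A$, the bracket in \eqref{eq:rest} divided by $\sigma$ is a sum over the edges of independent centered matrices, with $\kappa=C\delta$ and $v=Ce^{-T}$. Its norm exceeds $\eps$ with probability at most
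$$2N\Big(\frac{Ce^{-T}}{\eps\delta}\Big)^{c\eps/\delta}.$$
This tends to zero, because $\log(1/\delta)=o(T)$ and $T/(\delta\log N)\to\infty$. Hence $\Pi Z\Pi=\widetilde M+\op$.\qed

\section{Proof of Proposition \ref{Prop:var}}\label{Sec:var}

Again we treat one graph at a time.

\medskip\noindent{\it Step 1: Large weights.}
Condition \eqref{eq:small} is clear for bounded weights. Assume \eqref{eq:cond} and put $\psi_e=(\xi_e-m_1\alpha)^2$. The non-edges contribute a deterministic amount to $\sum_jM(i,j)^2$, and this sum has mean one. Hence
$$\sum_jM(i,j)^2-1=\sigma^{-2}\sum_{j\sim i}(\psi_{ij}-\E\psi).$$
Fix $K\ge2|m_1|+1$. Since $d/\log N\to\infty$, Hoeffding's inequality shows that $\frac1d\sum_{j\sim i}\psi_{ij}\ind_{|\xi_{ij}|\le K}$ is within $\op$ of its mean, uniformly in $i$. Subtract this part, and use $\xi^2/4\le\psi\le9\xi^2/4$ for $|\xi|>K$. By \eqref{eq:cond} we obtain
\begin{equation}\label{eq:UI}
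\max_i\frac1d\sum_{j\sim i}\xi_{ij}^2\,\ind_{|\xi_{ij}|>K}\le9\,\E\big[\xi^2\ind_{|\xi|>K}\big]+\op.
\end{equation}
As $K$ is arbitrarily large, this implies \eqref{eq:small}.

\medskip\noindent{\it Step 2: Reduction to scalar sums.}
For a vertex $i$, the variables $\theta_{ij}^2\ind_{t_{ij}>T}$, $j\sim i$, are independent given the graph. They lie in $[0,C\delta^2]$, and their sum has mean at most $Ce^{-T}$. By \eqref{eq:Freedman}, this sum exceeds $\eps$ with probability at most $2(Ce^{-T}/\eps)^{c\eps/\delta^2}=o(1/N)$. So the edges with $t_e>T$ are negligible, uniformly in $i$.

It remains to compare
$$\Gamma_i(f)=\sum_{j\sim i}\theta_{ij}^2f_j\qquad\text{with}\qquad\bar f=\frac1N\sum_jf_j,$$
for bounded deterministic vectors $f$. Taking for $f_j$ a scalar entry of $F(j,j)$ gives the claims on $\mathcal D$. The second bound in \eqref{eq:hyp} is immediate for bounded weights, and in case (b) it follows by taking $f=\one$.

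\medskip\noindent{\it Step 3: The three cases.}
We have $\E\,w(t_e)^2=\int_0^1\bar d^{\,2}(\bar d+\gamma d)^{-2}\,\dd\gamma=1-\alpha$. Therefore, by \eqref{eq:sigma},
$$d\,\E\theta_e^2=\frac d{\sigma^2}\big(\Var\hat\xi+\hat m^2(1-\alpha)\big)\longrightarrow1 .$$
Let $c_K=d\,\E[\theta_e^2\ind_{|\xi_e|\le K}]$. The neighbors of $i$ form a uniform $d$-subset of $[N]\setminus\{i\}$. Apply Hoeffding's inequality first to the independent marks, and then to this sample without replacement. For $N$ large,
\begin{equation}\label{eq:Hoeff}
\Pb\Big(\Big|\sum_{j\sim i}\theta_{ij}^2\ind_{|\xi_{ij}|\le K}f_j-c_K\bar f\Big|>\eps\Big)\le Ce^{-c(K,\eps)d}.
\end{equation}

In case (a), take $K$ larger than all the weights. The $\Gamma_i(f)$ are bounded, so \eqref{eq:Hoeff} gives $\max_i\E|\Gamma_i(f)-\bar f|^2\to0$.

In case (b), we can take a union bound over $i$ in \eqref{eq:Hoeff}. When $|\xi_e|>K$ we have $d\theta_e^2\le C\xi_e^2$. So the omitted terms are controlled by \eqref{eq:UI}, and $|c_K-1|\le C\E[\xi^2\ind_{|\xi|>K}]+o(1)$. Letting $K\to\infty$ after $N\to\infty$ gives $\max_i|\Gamma_i(f)-\bar f|=\op$.

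In case (c), the union bound again suffices for those $N$ with $d\ge(\log N)^2$. If $d<(\log N)^2$, then $w=1+o(1)$ and $\theta_e^2=(1+o(1))/d$, uniformly. The set $\{j:|f_j-\bar f|>\eps\}$ has $O(\sqrt N)$ elements. The probability that some vertex has three neighbors in it is $O(Nd^3N^{-3/2})=o(1)$. Thus w.h.p.\ $\max_i|\Gamma_i(f)-\bar f|\le\eps+C/d+o(1)$.\qed

\section{Proof of the convergence statements}\label{Sec:conv}

We prove Theorem \ref{Th:weak}, the implication (iii)$\Rightarrow$(i) of Theorem \ref{Th:main}, and Theorem \ref{Th:flat}. Taking real and imaginary parts, we assume that $\mathbf Y_N=(Y_N^{(l)})_l$ is Hermitian.

\medskip\noindent{\it Step 1: Linear pencils.}
Let $\mathbf Y_N$ act on $\one^\perp$. For Hermitian $a_k,c_l\in\mathrm M_h(\mathbb C)$, put
$$W_N=c_0\otimes\Pi+\sum_lc_l\otimes Y_N^{(l)},\qquad L_N=W_N+\sum_ka_k\otimes\widetilde M^{(k)}.$$
Define $W$ and $L$ in the same way from $(\mathbf s,\mathbf y)$. Let $\phi=\mathrm{id}\otimes\tau$, and let $\mathsf E$ be the trace-preserving conditional expectation onto $\mathrm M_h(\mathbb C)\otimes C^*(1,\mathbf y)$. For $z\notin\spec L$, set
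$$g(z)=\phi\big((z-L)^{-1}\big),\qquad\omega(z)=z-\eta(g(z)),\qquad\mathsf u(z)=\mathsf E\big((z-L)^{-1}\big).$$
We identify $\omega$ with $\omega\otimes1$. The subordination formula for operator-valued semicircular variables (see \cite[Chapters 9 and 10]{MS} and \cite{BelCap}) states that, for nonreal $z$,
\begin{equation}\label{eq:subord}
(\omega(z)-W)\,\mathsf u(z)=\mathsf u(z)\,(\omega(z)-W)=1 .
\end{equation}
By continuity it also holds for real $z\notin\spec L$. For such $z$, the matrix $\omega(z)$ is Hermitian and $\omega'(z)=1+\eta(\phi((z-L)^{-2}))\ge1$. Differentiating $g=\phi(\mathsf u)$ gives $g'=-\phi(\mathsf u\,\omega'\mathsf u)$, and so
\begin{equation}\label{eq:stab}
\omega'-\eta\big(\phi(\mathsf u\,\omega'\mathsf u)\big)=1 .
\end{equation}
We will apply Proposition \ref{Prop:flow} to the process of Proposition \ref{Prop:graph}, with $U_0=(\omega(z)-W_N)^{-1}$. Its conclusion then reads
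\begin{equation}\label{eq:key}
U^{-1}=z-L_N+\mathcal E_z,\qquad\mathcal E_z=\Pi\big(\mathcal S_T(U_0)-\eta(g(z))\otimes I\big)\Pi+\op.
\end{equation}

\medskip\noindent{\it Step 2: Traces, for bounded weights.}
Assume that the weights are bounded, that $\sigma\to\infty$, and that $\mathbf Y_N$ is bounded and converges in distribution. Take $z$ real and large. Then $0<U_0\le2/z$, and a Neumann series shows that $\phi_N(U_0)\to g(z)$. Since $\|\mathcal S_T(F)\|\le C\|F\|$, Proposition \ref{Prop:flow} applies with $\beta=1$. W.h.p.\ we have $U>0$ and $\|\mathcal E_z\|\le1$, hence $L_N\le z+1$. The same argument applies to $-L_N$, so $\|L_N\|\le C$ w.h.p.

For all larger $z$, w.h.p.\ both $U$ and $(z-L_N)^{-1}$ have norm at most one. By Proposition \ref{Prop:var}(a), $N^{-1}\|\mathcal E_z\|_{\HS}^2=\op$. The resolvent identity and the estimate on the blocks of $U$ give
$$\phi_N\big((z-L_N)^{-1}\big)=\phi_N(U)+\op=\phi_N(U_0)+\op=g(z)+\op.$$
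Vitali's theorem, applied along almost surely convergent subsequences, shows that $\phi_N(L_N^p)\to\phi(L^p)$ in probability for each $p$.

Any monomial $x_1\cdots x_p$ in the generators is the $(1,p+1)$ entry of the $p$-th power of the pencil $\sum_{l\le p}(E_{l,l+1}+E_{l+1,l})\otimes x_l$. Consequently
\begin{equation}\label{eq:traces}
\tr P(\widetilde{\mathbf M}_N,\mathbf Y_N)=\tau(P(\mathbf s,\mathbf y))+\op\qquad\text{for every }P .
\end{equation}

\medskip\noindent{\it Step 3: Proof of Theorem \ref{Th:weak}.}
Write $\|Z\|_{L^p}=(\E\tr|Z|^p)^{1/p}$. Let $M^K$ be the standardized matrix built from the weights $\xi^K=\max(-K,\min(\xi,K))$, and let $\sigma_K$ be its normalization. Then $\|\sigma M-\sigma_KM^K\|_{L^2}^2\le d\,\E(\xi-\xi^K)^2$, while $\|M\|_{L^2}=\|M^K\|_{L^2}=1$. By \eqref{eq:sigma},
\begin{equation}\label{eq:trunc}
\lim_{K\to\infty}\sup_N\|M-M^K\|_{L^2}=0 .
\end{equation}
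This uses only that $m_2$ is finite.

Now assume that all moments are finite, and write
$$\sigma M=m_1(\Pi A\Pi+\alpha\Pi)+(\xi-m_1)\circ A .$$
The first term has $L^{2p}$ norm $O(\sqrt d)$ by \eqref{eq:gap}. So has the second: only closed walks of length $2p$ that use each of their edges at least twice contribute to its moment, and there are $O(Nd^p)$ of them. Thus $\|M\|_{L^{2p}}$ and $\|M^K\|_{L^{2p}}$ are bounded, uniformly in $N$ and in large $K$.

By H\"older's inequality and \eqref{eq:trunc}, it suffices to prove the theorem for bounded weights. Since $\|I-\Pi\|_{L^2}=N^{-1/2}$, we may for the same reason compress all the matrices by $\Pi$. The result then follows from \eqref{eq:traces}, because the traces are bounded in $L^2$.

\medskip\noindent{\it Step 4: Absence of outliers.}
Assume that $\mathbf Y_N$ converges strongly, and that either \eqref{eq:cond} or the hypotheses of Theorem \ref{Th:flat} hold. Fix a real $z\notin\spec L$.

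Strong convergence extends to polynomials with matrix coefficients \cite{Male}. So the spectrum of $\omega(z)-W_N$ converges to that of $\omega(z)-W$, which avoids $0$ by \eqref{eq:subord}. Hence $U_0$ exists and is bounded for $N$ large. Moreover, it is approximated in norm, to any accuracy, by a fixed polynomial in $\omega(z)-W_N$. Take $\beta=\omega'(z)$. It follows that
$$\phi_N(U_0)\to g(z),\qquad\phi_N(V_0)\to\phi(\mathsf u\,\omega'\mathsf u),$$
and that $U_0$ and $V_0$ are flat if $\mathbf Y_N$ is.

By Proposition \ref{Prop:var}(b) or (c) and by \eqref{eq:stab}, we have $\beta\otimes I-\mathcal S_T(V_0)=1+\op$. So Proposition \ref{Prop:flow} applies. A second use of Proposition \ref{Prop:var} gives $\mathcal E_z=\op$ in \eqref{eq:key}. Thus w.h.p.\ $z-L_N+\mathcal E_z$ and $\omega(z)-W_N$ have the same number of negative eigenvalues.

Let $[z_-,z_+]$ be disjoint from $\spec L$. By compactness, for $N$ large the operator $\omega(z)-W_N$ is invertible for all $z$ in this interval. Its number $p$ of negative eigenvalues is therefore the same at $z_-$ and $z_+$. W.h.p.\ $\|\mathcal E_{z_\pm}\|\le\eps$. Then $L_N$ has at most $p$ eigenvalues larger than $z_-+\eps$, and at least $p$ larger than $z_+-\eps$. It has none in $(z_-+\eps,z_+-\eps)$.

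If $z>\max\spec L$, then $\mathsf u(z)>0$. So $U_0>0$ for $N$ large, and $L_N\le z+\eps$ w.h.p. The case $z<\min\spec L$ is symmetric. Only finitely many gaps of $\spec L$ are longer than a given $\eps$, so for every $\eps>0$,
\begin{equation}\label{eq:incl}
\spec L_N\subset\spec L+(-\eps,\eps)\qquad\text{w.h.p.}
\end{equation}

\medskip\noindent{\it Step 5: Conclusion.}
The linearization theorem of Haagerup and Thorbj\o rnsen \cite{HT} (see also \cite{Male}) says the following. If a deterministic sequence of Hermitian families satisfies the inclusion in \eqref{eq:incl} for large $N$, for every $\eps>0$ and every Hermitian pencil with coefficients over $\mathbb Q+\mathrm i\mathbb Q$, then the upper limit of the norm of each polynomial is at most its norm in the limit. Applied along almost surely convergent subsequences, it gives
\begin{equation}\label{eq:upper}
\|P(\widetilde{\mathbf M}_N,\mathbf Y_N)\|\le\|P(\mathbf s,\mathbf y)\|+\op.
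\end{equation}

We still need \eqref{eq:traces} for unbounded weights satisfying \eqref{eq:cond}. For large $K$, the matrices $M^K$ also satisfy \eqref{eq:cond}. By \eqref{eq:upper}, $\widetilde M$ and $\widetilde M^K$ have norm at most $3$ w.h.p. On this event, the two normalized traces of $P$ differ by at most $C_PN^{-1/2}$ times the sum over the graphs of $\|M-M^K\|_{\HS}$. So \eqref{eq:traces} follows from Step 2 and \eqref{eq:trunc}.

Finally, $\|Z\|\ge(\tr(Z^*Z)^p)^{1/2p}$ for every matrix $Z$, and $\|x\|=\lim_p\tau((x^*x)^p)^{1/2p}$ because $\tau$ is faithful. Hence \eqref{eq:traces} gives the lower bound matching \eqref{eq:upper}.\qed

\section{Proof of necessity in Theorem \ref{Th:main}}\label{Sec:nec}

The implication (i)$\Rightarrow$(ii) is trivial. Assume (ii), consider one of the graphs, and write $Y=\Pi D_N\Pi$. Let $(s,y)$ be the limit of $(\widetilde M,Y)$, and let $(\mathbf e_i)$ be the canonical basis.

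\medskip\noindent{\it Step 1: Every row is equidistributed.}
We use the Fock model of $(s,y)$ \cite{Shl}. On $\bigoplus_{p\ge1}L^2[0,1]^{\otimes p}$, let $y$ multiply by the first variable and let $\ell\psi=1\otimes\psi$. In the state given by the vector $1\in L^2[0,1]$, the operator $s=\ell+\ell^*$ is semicircular and free from $y$. Norms in this model therefore bound norms in the reduced free product.

Let $f,\chi:[0,1]\to[0,1]$ be Lipschitz. Since $\ell^*f(y)\ell=\int f$ and $\|\chi(y)\ell\|=\|\chi\|_{L^2}$,
$$\Big\|\chi(y)\Big(sf(y)s-\int f\Big)\chi(y)\Big\|\le3\|\chi\|_{L^2}.$$
By (ii) and polynomial approximation, the same bound holds for $(\widetilde M,Y)$ up to $\op$. Also $\|\widetilde M\|\le3$ w.h.p.

We have $\|(Y-i/N)\Pi\mathbf e_i\|\le N^{-1/2}$. So by the spectral theorem
\begin{equation}\label{eq:quasi}
\|(\chi(Y)-\chi(i/N))\Pi\mathbf e_i\|\le\mathrm{Lip}(\chi)N^{-1/2},
\end{equation}
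and likewise for $f$. Cover $[0,1]$ by finitely many sets $\{\chi=1\}$ with $\|\chi\|_{L^2}\le\eps$, and test the norm bound on the vectors $\Pi\mathbf e_i$. Since $\eps$ is arbitrary, we obtain
\begin{equation}\label{eq:equi}
\max_i\Big|\big\langle\widetilde M\mathbf e_i,f(Y)\widetilde M\mathbf e_i\big\rangle-\int f\Big|=\op.
\end{equation}

\medskip\noindent{\it Step 2: The row norms.}
The coordinate $(M\one)_i=\sigma^{-1}\sum_{j\sim i}(\xi_{ij}-m_1)$ is a normalized sum of centered i.i.d.\ variables with finite variance. The squares of such sums are uniformly integrable. Hence $N\,\Pb(|(M\one)_i|>\eps\sqrt N)\to0$, and
\begin{equation}\label{eq:compress}
\max_i\|\widetilde M\mathbf e_i-M\mathbf e_i\|\le2N^{-1/2}\|M\one\|_\infty=\op.
\end{equation}
Taking $f=1$ in \eqref{eq:equi} gives the second condition in \eqref{eq:cond}.

\medskip\noindent{\it Step 3: The degree.}
Suppose that the first condition fails. By \eqref{eq:sigma}, $d\le C_1\log N$ along a subsequence. Fix $x>0$ so small that $(1-2x)^{C_1\log N}\ge N^{-1/4}$. We claim that w.h.p.\ some vertex has no neighbor in $[1,xN]$.

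Given its isomorphism class, the graph is a uniform relabeling of a fixed graph. In the latter, choose greedily $\lceil\sqrt N\rceil$ vertices with disjoint neighborhoods; each choice excludes at most $d^2$ vertices. Expose the labels of their $o(N)$ neighbors one at a time. Each label exceeds $xN$ with conditional probability at least $1-2x$. So the claim fails with probability at most $(1-N^{-1/4})^{\sqrt N}$, which tends to zero.

Let $i$ be such a vertex, and take $f$ supported in $[0,x]$ with $\int f>0$. The vector $\mathbf v=\sigma^{-1}(\xi\circ A)\mathbf e_i$ satisfies $\|M\mathbf e_i-\mathbf v\|\le C\sqrt{d/N}$. By \eqref{eq:compress}, $\widetilde M\mathbf e_i=\Pi\mathbf v+\op$, and $\|\mathbf v\|\le2$ w.h.p. The vector $\mathbf v$ is supported on $d$ indices $j$, all with $f(j/N)=0$. Hence \eqref{eq:quasi} gives
$$\|f(Y)\Pi\mathbf v\|\le\mathrm{Lip}(f)\sqrt{d/N}\,\|\mathbf v\|=\op.$$
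This contradicts \eqref{eq:equi}. So (ii) implies (iii), and Theorem \ref{Th:main} is proved.\qed

\begin{thebibliography}{99}
\small
\bibitem{And} G. W. Anderson, Convergence of the largest singular value of a polynomial in independent Wigner matrices, \emph{Ann. Probab.} 41 (2013).
\bibitem{BBvH} A. S. Bandeira, M. T. Boedihardjo, R. van Handel, Matrix concentration inequalities and free probability, \emph{Invent. Math.} 234 (2023).
\bibitem{BHKY} R. Bauerschmidt, J. Huang, A. Knowles, H.-T. Yau, Edge rigidity and universality of random regular graphs of intermediate degree, \emph{Geom. Funct. Anal.} 30 (2020).
\bibitem{BKY} R. Bauerschmidt, A. Knowles, H.-T. Yau, Local semicircle law for random regular graphs, \emph{Comm. Pure Appl. Math.} 70 (2017).
\bibitem{BelCap} S. T. Belinschi, M. Capitaine, Spectral properties of polynomials in independent Wigner and deterministic matrices, \emph{J. Funct. Anal.} 273 (2017).
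\bibitem{BBK} F. Benaych-Georges, C. Bordenave, A. Knowles, Spectral radii of sparse random matrices, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020).
\bibitem{BC} C. Bordenave, B. Collins, Eigenvalues of random lifts and polynomials of random permutation matrices, \emph{Ann. of Math.} 190 (2019).
\bibitem{Bowen} L. Bowen, Strong convergence of the degree regular block model by the polynomial method, arXiv:2612.17118.
\bibitem{BvH} T. Brailovskaya, R. van Handel, Universality and sharp matrix concentration inequalities, \emph{Geom. Funct. Anal.} 34 (2024).
\bibitem{CGTV} C.-F. Chen, J. Garza-Vargas, J. A. Tropp, R. van Handel, A new approach to strong convergence, arXiv:2405.16026.
\bibitem{CGJ} N. Cook, L. Goldstein, T. Johnson, Size biased couplings and the spectral gap for random regular graphs, \emph{Ann. Probab.} 46 (2018).
\bibitem{DFRS} A. Dudek, A. Frieze, A. Ruci\'nski, M. \v Sileikis, Embedding the Erd\H os--R\'enyi hypergraph into the random regular hypergraph and Hamiltonicity, \emph{J. Combin. Theory Ser. B} 122 (2017).
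\bibitem{Fre} D. A. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975).
\bibitem{Fri} J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, \emph{Mem. Amer. Math. Soc.} 195 (2008).
\bibitem{GJKW} C. Greenhill, S. Janson, J. H. Kim, N. C. Wormald, Permutation pseudographs and contiguity, \emph{Combin. Probab. Comput.} 11 (2002).
\bibitem{HT} U. Haagerup, S. Thorbj\o rnsen, A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group, \emph{Ann. of Math.} 162 (2005).
\bibitem{He} Y. He, Spectral gap and edge universality of dense random regular graphs, \emph{Comm. Math. Phys.} 405 (2024).
\bibitem{HK} J. Henheik, A. Knowles, Bernoulli flow for Erd\H os--R\'enyi graphs, arXiv:2609.15566.
\bibitem{Male} C. Male, The norm of polynomials in large random and deterministic matrices, \emph{Probab. Theory Related Fields} 154 (2012).
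\bibitem{MP} C. Male, S. P\'ech\'e, Uniform regular weighted graphs with large degree: Wigner's law, asymptotic freeness and graphons limit, arXiv:1410.8126.
\bibitem{MS} J. A. Mingo, R. Speicher, \emph{Free Probability and Random Matrices}, Springer, 2017.
\bibitem{Pastur} L. A. Pastur, On the spectrum of random matrices, \emph{Theoret. and Math. Phys.} 10 (1972).
\bibitem{Sarid} A. Sarid, The spectral gap of random regular graphs, \emph{Random Structures Algorithms} 63 (2023).
\bibitem{Shl} D. Shlyakhtenko, Some applications of freeness with amalgamation, \emph{J. Reine Angew. Math.} 500 (1998).
\bibitem{SW} G. R. Shorack, J. A. Wellner, \emph{Empirical Processes with Applications to Statistics}, Wiley, 1986.
\bibitem{vSW} P. von Soosten, S. Warzel, Random characteristics for Wigner matrices, \emph{Electron. Commun. Probab.} 24 (2019).
\bibitem{TY} K. Tikhomirov, P. Youssef, The spectral gap of dense random regular graphs, \emph{Ann. Probab.} 47 (2019).
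\bibitem{TVW} L. V. Tran, V. H. Vu, K. Wang, Sparse random graphs: eigenvalues and eigenvectors, \emph{Random Structures Algorithms} 42 (2013).
\bibitem{Tropp} J. A. Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} 12 (2012).
\bibitem{Wor} N. C. Wormald, Models of random regular graphs, in \emph{Surveys in Combinatorics}, Cambridge Univ. Press, 1999.
\end{thebibliography}

\end{document}
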